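\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\overline}

\title{\textbf{Almost spanning twins in edge coloured complete graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two disjoint vertex sets of an edge coloured complete graph are \emph{twins} if they have the same cardinality and span the same number of edges of each colour. Bollob\'as, Kittipassorn, Narayanan and Scott conjectured that, for fixed $r$, \emph{every $r$--edge colouring of $K_n$ admits twins covering all but $o(n)$ vertices}. They proved the case $r=2$, suspected that there the error is $o(n^{\varepsilon})$ for every $\varepsilon>0$, and asked what happens for more than two sets.

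We prove the conjecture for every $r$, with error $(\log n)^{1+o(1)}$. We also show that, for fixed $r$ and $l$, there are always $l$ pairwise twins covering all but $o(n)$ vertices.

As a further application, every connected graph of order $n$ contains two disjoint homometric sets of size $n^{\Omega(1)}$. The previous lower bound, due to Alon, was of order $(\log n/\log\log n)^2$.
\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple throughout, and edge colourings need not be proper. Logarithms are to base $2$, and implied constants are absolute unless a parameter is said to be fixed.

A \emph{bisection} of a graph splits its vertices into a black set $B$ and a white set $W$ of equal cardinality. Ando conjectured that every cubic graph has a bisection whose parts induce isomorphic subgraphs. Abreu, Goedgebeur, Labbate and Mazzuoccolo~\cite{AGLM} approached this by turning the comparison of the two parts into a count. The edges of the cut contribute equally to the degrees on both sides, so the parts of a bisection of a cubic graph span equally many edges, and if all their components have order at most two this forces an isomorphism. They also enlarged such colourings by inserting modules which contribute equally to the two parts. Ando's Conjecture is now known for large connected cubic graphs~\cite{DPS}, while its analogue fails in every degree $d\geq5$~\cite{Fei}.

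The count remains meaningful for arbitrary graphs, and for several kinds of edges at once. Given an $r$--edge colouring of $K_n$, we call two disjoint vertex sets \emph{twins} if
\begin{enumerate}
\item[(i)] they have the same cardinality, and
\item[(ii)] they span the same number of edges of each colour.
\end{enumerate}
Let $g(n,r,l)$ be the largest $k$ such that every $r$--edge colouring of $K_n$ admits $l$ pairwise twins of size at least $k$. Put $f(n)=g(n,2,2)$. Thus $f(n)$ concerns two disjoint induced subgraphs of the same order and size in an arbitrary graph.

Caro and Yuster~\cite{CY} proved that $\Omega(\sqrt n)\leq f(n)\leq n/2-\Omega(\log\log n)$. After results on sparse graphs~\cite{AMU,CY}, Bollob\'as, Kittipassorn, Narayanan and Scott~\cite{BKNS} showed that $f(n)=n/2-o(n)$, which is the best lower bound we know of. They put forward the following statements, the second one as a suspicion.

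\begin{conjecture}[Bollob\'as--Kittipassorn--Narayanan--Scott~\cite{BKNS}]\label{conj:colours}
For every fixed $r$, we have $g(n,r,2)=n/2-o(n)$.
\end{conjecture}

\begin{conjecture}[\cite{BKNS}]\label{conj:error}
For every $\varepsilon>0$, we have $n/2-f(n)=o(n^{\varepsilon})$.
\end{conjecture}

\begin{problem}[\cite{BKNS}]\label{prob:many}
Determine the asymptotic behaviour of $g(n,r,l)$ for fixed $r$ and $l$.
\end{problem}

Our purpose is to settle all three. For fixed $r$ and $l$ we prove (cf.\ Theorems~\ref{thm:twins} and~\ref{thm:many}) that
\[
g(n,r,2)\geq \frac n2-O\big(\log n\,(\log\log n)^{46}\big)
\qquad\text{and}\qquad
g(n,r,l)=\frac nl-o(n).
\]
We have not tried to optimise exponents.

We start from the counting argument above, which also underlies~\cite{BKNS}. Let $w(u,v)\in\Z^r$ be the unit vector recording the colour of $uv$, let $w(v,v)=0$, and put $w(X,Y)=\sum_{x\in X,\,y\in Y}w(x,y)$. The vector $e(X)=w(X,X)/2$ lists the number of edges of each colour inside $X$. If $P$ is the disjoint union of $B$ and $W$, then the cut cancels and
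\begin{equation}\label{eq:count}
2\big(e(B)-e(W)\big)=\sum_{v\in B}w(v,P)-\sum_{v\in W}w(v,P).
\end{equation}
For a given $P$ this is linear in the black and white colouring. By the pigeonhole principle, all but $O(r\log n)$ vertices can therefore be grouped into small modules, each contributing equally to the two sums. The difficulty is that deleting the remaining vertices changes $P$, and hence the degrees. Our main tool, Theorem~\ref{thm:main}, shows that this circle can be closed at polynomial cost in any finite abelian group.

Section~\ref{sec:two} contains that theorem and the proof of Conjectures~\ref{conj:colours} and~\ref{conj:error}. In Section~\ref{sec:many} we solve Problem~\ref{prob:many}. Since our bounds are polynomial in the number of colours, they also apply to a problem of Albertson, Pach and Young~\cite{APY} on homometric sets. In Section~\ref{sec:hom} we raise the lower bound for that problem from polylogarithmic to polynomial, and we state what remains open.

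\section{The Bollob\'as--Kittipassorn--Narayanan--Scott Conjecture}\label{sec:two}

Let $V$ be a finite set. We identify its subsets with their indicator vectors. A \emph{signed set} is a non--zero vector $z\in\{0,1,-1\}^V$. Its support is denoted by $\ov z$ and its \emph{size} is $|\ov z|$. Signed sets are \emph{disjoint} if their supports are, and $\ov{\cS}$ is the union of the supports of a family $\cS$. A map $c$ from $V\times V$ to an abelian group is extended bilinearly, so that $c(z,y)=\sum_{u,v}z_uy_v\,c(u,v)$.

A finite family $(h_i)$ in an abelian group is \emph{balanced} if $\sum\varepsilon_ih_i=0$ for some signs $\varepsilon_i\in\{1,-1\}$. No symmetry is assumed in the following theorem, and its bounds do not depend on $|V|$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an abelian group of order at most $2^b$, where $b\geq2$ is an integer, and let $c:V\times V\to\Gamma$. There is a set $P\subseteq V$ with $|V\setminus P|=O(b^{46})$, and a partition of $P$ into sets $X$ of size $O(b^{46})$, such that each family $(c(v,P))_{v\in X}$ is balanced.
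\end{theorem}

In Section~\ref{sub:modules} we cut most of $V$ into modules. Each character of $\Gamma$ will either be nearly blind to the deletion of a module, or be sensitive to many independent deletions. In Section~\ref{sub:delete} we delete some modules at random and show that the remaining ones can be signed correctly.

Several ingredients have precedents. Random deletion is used in~\cite{BKNS} to create convenient degree differences. The dichotomy for characters is in the spirit of the regularisation of polynomials~\cite{GT}. Modifying random signs so as to control the sign of a Fourier transform is familiar from Littlewood--Offord theory, see e.g.~\cite{KKS}. The next two lemmas are standard; for the second one, cf.~\cite{AF}.

\begin{lemma}\label{lem:pigeon}
In an abelian group of order at most $2^a$, where $a$ is an integer, every family of $a+1$ elements has a non--empty balanced subfamily. Hence every finite family can be partitioned, after discarding at most $a$ members, into balanced subfamilies of size at most $a+1$.
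\end{lemma}

\begin{proof}
Two of the $2^{a+1}$ subfamilies have the same sum, and their symmetric difference is balanced. For the second statement, remove such subfamilies as long as possible.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $f_1,\ldots,f_m$ be polynomials over $\F_2$ of degree at most two which vanish at the origin. Then they have a common zero in which at most $2m$ coordinates equal $0$.
\end{lemma}

\begin{proof}
The function $F(x)=\prod_i(1+f_i(\mathbf 1+x))$ satisfies $F(\mathbf 1)=1$. So it is given by a non--zero multilinear polynomial of degree at most $2m$. Let $I$ be the index set of one of its monomials of smallest degree. Then $F(\mathbf 1_I)=1$, and $\mathbf 1+\mathbf 1_I$ is the required zero.
\end{proof}

\subsection{Modules}\label{sub:modules}

Fix $\Gamma$, $b$ and $c$ as in Theorem~\ref{thm:main}. A \emph{character} is a homomorphism $\theta:\Gamma\to\mathbb R/\Z$. The characters form a group of order $|\Gamma|$. We write $\|x\|$ for the distance from $x$ to the nearest integer. Set
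\[
u=b(b+1)+1,\qquad \rho=3b(b+1)^2u,\qquad \tau=\frac1{4u\rho},\qquad \delta=\frac{\tau}{b^2},
\]
\[
N=\frac{400\,b}{\delta^2},\qquad J=(b+1)b^2N,\qquad s=bJ+1 .
\]
Then $N=O(b^{19})$, $J=O(b^{22})$ and $s=O(b^{23})$ are integers. A \emph{module} is a signed set of size at most $s$.

\begin{lemma}\label{lem:modules}
There is a family $\cM$ of disjoint modules covering all but $(2J+1)s$ elements of $V$, and a sequence of pairs $(z_j,y_j)$ formed by distinct members of $\cM$, as follows.
\begin{enumerate}
\item[(i)] The sequence consists of $b$ consecutive \emph{batches}, each of at most $bN$ pairs.
\item[(ii)] If $i<j$, then $c(z_j,\ov{y_i})=0$.
\item[(iii)] For every character $\theta$, either $\|\theta(c(z,\ov y))\|\leq\tau$ for all distinct $z,y\in\cM$, or every batch contains at least $N$ pairs with $\|\theta(c(z_j,\ov{y_j}))\|>\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose pairs one at a time. At any moment, a module $z$ is \emph{available} if it is disjoint from all modules chosen so far and $c(z,\ov{y_i})=0$ for every chosen $y_i$. An \emph{available value} is an element $c(z,\ov y)$, where $z$ and $y$ are disjoint available modules. The set of available modules can only shrink, and so can the set of available values.

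A \emph{round} runs as follows. As long as some available value $c(z,\ov y)$ is not a $\{0,1,-1\}$--combination of the values $c(z_j,\ov{y_j})$ chosen in the current round, append the pair $(z,y)$. The values of a round have no non--empty balanced subfamily, so there are at most $b$ of them by Lemma~\ref{lem:pigeon}. A round may be empty. A \emph{batch} consists of $N$ rounds and a \emph{stage} consists of $b$ batches. We run $b+1$ stages, and so choose at most $J$ pairs.

Let $\nu_i(\theta)$ be the maximum of $\|\theta(h)\|$ over the values $h$ available after $i-1$ stages, or $0$ if there are none. This function is symmetric and subadditive in $\theta$, and non--increasing in $i$. We claim that, for some $i\leq b+1$, all characters satisfy
\begin{equation}\label{eq:stable}
\nu_i(\theta)>\tau\quad\Longrightarrow\quad\nu_{i+1}(\theta)>b\delta .
\end{equation}
Otherwise choose a counterexample $\theta_i$ for every $i$. By Lemma~\ref{lem:pigeon}, some $\theta_i$ is a $\{0,1,-1\}$--combination of its predecessors. This gives the contradiction
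\[
\tau<\nu_i(\theta_i)\leq\sum_{j<i}\nu_{j+1}(\theta_j)\leq b^2\delta=\tau .
\]

Stop the construction at the end of a stage $i$ satisfying~\eqref{eq:stable}. Our sequence consists of the pairs of this stage, so (i) and (ii) hold. By Lemma~\ref{lem:pigeon}, applied in $\Gamma^J$, any $s$ unused elements of $V$ contain the support of an available module. Cover all but at most $s$ of the unused elements by disjoint available modules. Let $\cM$ consist of these and of the modules chosen in stage $i$. The earlier stages used at most $2Js$ elements, so $\cM$ covers as many elements as claimed.

All members of $\cM$ were available at the start of stage $i$. Thus, if the first alternative of (iii) fails, then $\nu_i(\theta)>\tau$. By~\eqref{eq:stable}, some value $h$ with $\|\theta(h)\|>b\delta$ is available at the end of every round of stage $i$. It is a $\{0,1,-1\}$--combination of the at most $b$ values of that round. Hence every round contains a pair with $\|\theta(c(z_j,\ov{y_j}))\|>\delta$.
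\end{proof}

Fix such a family and such a sequence. We call $\theta$ \emph{light} if the character $2\theta$ satisfies the first alternative of (iii), and \emph{heavy} otherwise. The zero character is light, so fewer than $2^b$ characters are heavy.

Next, we form in each batch a single family of modules whose deletion is felt by many $z_j$, even if a few of its members have been lost beforehand.

\begin{lemma}\label{lem:switch}
For $k=1,\ldots,b$ there is a set $\cS_k$ of modules $y_j$ of batch $k$ with the following property. For every heavy $\theta$ and every $\cR\subseteq\cS_k$ with $|\cR|\leq\rho$, at least $N/4$ modules $z_j$ of batch $k$ satisfy
\[
\big\|2\theta\big(c(z_j,\ov{\cS_k\setminus\cR})\big)\big\|>\delta/2 .
\]
\end{lemma}

\begin{proof}
Put each $y_j$ of the batch into $\cS_k$ independently with probability $1/2$, and expose these choices in decreasing order of $j$. Fix a heavy $\theta$ and any set $\cR$ of at most $\rho$ modules $y_j$ of the batch. Let
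\[
t_j=2\theta\big(c(z_j,\ov{\cS_k})-c(z_j,\ov{\cR})\big).
\]
By Lemma~\ref{lem:modules}(ii), $t_j$ is determined once the choice for $y_j$ has been exposed. The two outcomes of that choice give values which differ by $2\theta(c(z_j,\ov{y_j}))$. So, for each of the $N$ indices provided by Lemma~\ref{lem:modules}(iii), we have $\|t_j\|>\delta/2$ with conditional probability at least $1/2$. The number of such events dominates a binomial variable with parameters $N$ and $1/2$. By Hoeffding's inequality, it is below $N/4$ with probability at most $\exp(-N/8)$.

There are at most $2^b(bN+1)^{\rho}$ choices of $\theta$ and $\cR$. Since $b\leq N/400$, $\rho\leq\sqrt N/80$ and $\ln(bN+1)\leq2\sqrt N$, this number is smaller than $\exp(N/8)$. Hence some outcome works for all of them.
\end{proof}

\subsection{Deleting and signing the modules}\label{sub:delete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
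Let $\cS_0=\cM\setminus(\cS_1\cup\cdots\cup\cS_b)$. This family contains every $z_j$. We proceed in four steps.

\medskip
\noindent{\sc Step 1: bundles.}
Assign to $z\in\cM$ the vector $(c(z,\ov{\cS_0}),\ldots,c(z,\ov{\cS_b}))\in\Gamma^{b+1}$, and apply Lemma~\ref{lem:pigeon} separately in each of $\cS_0,\ldots,\cS_b$. We discard at most $b(b+1)^2$ modules in total. The others are partitioned into \emph{bundles} of at most $u$ modules, each contained in one $\cS_k$. There are signs $\varepsilon_z$ such that every bundle $A$ satisfies
\begin{equation}\label{eq:bundle}
\sum_{z\in A}\varepsilon_z\,c(z,\ov{\cS_k})=0\qquad(k=0,\ldots,b).
\end{equation}

\medskip
\noindent{\sc Step 2: parity.}
Let $\theta$ be light and let $z,y\in\cM$ be distinct. Then $\theta(c(z,\ov y))$ is within $\tau/2$ of $p_\theta(z,y)/2$ for a unique $p_\theta(z,y)\in\F_2$.

The functions $p_\theta$ span a space of dimension at most $b$ over $\F_2$. Indeed, any $b+1$ light characters have a non--empty balanced subfamily. Since $(b+1)\tau/2<1/2$, the corresponding functions add up to zero.

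Introduce a variable $x_A$ over $\F_2$ for each bundle. Write $x_z=x_A$ if $z\in A$, and $x_z=0$ if $z$ was discarded. For light $\theta$ and $0\leq k,k'\leq b$, consider the polynomial
\[
\sum_{z\in\cS_k}\ \sum_{y\in\cS_{k'},\,y\neq z}p_\theta(z,y)\,x_z(1+x_y).
\]
These polynomials have degree at most two, vanish at the origin, and span a space of dimension at most $b(b+1)^2$. Apply Lemma~\ref{lem:quadratic} to a basis, and let $\cR$ be the set of modules with $x_z=0$ in the resulting zero. Then $|\cR|\leq b(b+1)^2(1+2u)\leq\rho$, and
\begin{equation}\label{eq:parity}
\sum_{z\in\cS_k\setminus\cR}\ \sum_{y\in\cS_{k'}\cap\cR}p_\theta(z,y)=0
\qquad\text{for all light $\theta$ and all $k,k'$.}
\end{equation}

\medskip
\noindent{\sc Step 3: the set $P$.}
With $\cR$ now fixed, choose $K\subseteq\{1,\ldots,b\}$ uniformly at random and put
\[
\cQ=\cS_0\cup\bigcup_{k\in K}\cS_k,\qquad \cP=\cQ\setminus\cR,\qquad P=\ov{\cP},\qquad \alpha(z)=c(z,P).
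\]
For every $K$, the family $\cP$ is a union of bundles, and
$|V\setminus P|\leq(2J+1+b^2N+\rho)s=O(b^{45})$.

Fix a heavy $\theta$ and expose whether $k\in K$ in decreasing order of $k$. For $z_j$ in batch $k$, Lemma~\ref{lem:modules}(ii) shows that $\alpha(z_j)$ is determined once $k$ has been exposed. Its two possible values at that point differ by $c(z_j,\ov{\cS_k\setminus\cR})$. By Lemma~\ref{lem:switch}, one of the two outcomes therefore gives
\begin{equation}\label{eq:large}
\|2\theta(\alpha(z_j))\|>\delta/4
\end{equation}
for at least $N/8$ modules $z_j$ of the batch. The probability that this happens in no batch is at most $2^{-b}$. As fewer than $2^b$ characters are heavy, we can fix $K$ so that, for every heavy $\theta$, inequality~\eqref{eq:large} holds for at least $N/8-\rho\geq N/10$ modules $z_j\in\cP$.

\medskip
\noindent{\sc Step 4: the signs.}
From now on we only consider bundles $A\subseteq\cP$. By~\eqref{eq:bundle},
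\[
\gamma(A):=\sum_{z\in A}\varepsilon_z\alpha(z)=-\sum_{z\in A}\ \sum_{y\in\cQ\cap\cR}\varepsilon_z\,c(z,\ov y).
\]
For light $\theta$, put $p_\theta(A)=\sum_{z\in A}\sum_{y\in\cQ\cap\cR}p_\theta(z,y)$. Then
\begin{equation}\label{eq:near}
\|\theta(\gamma(A))-p_\theta(A)/2\|\leq u\rho\tau/2=1/8,
\end{equation}
and $\sum_Ap_\theta(A)=0$ by~\eqref{eq:parity}.

Take the bundles which contain no $z_j$. Assign to each the element of $\Gamma\times\F_2^b$ consisting of $\gamma(A)$ and of the values $p_\theta(A)$, where $p_\theta$ runs through a basis of the space in Step 2. By Lemma~\ref{lem:pigeon}, all but at most $2b$ of these bundles fall into balanced groups of at most $2b+1$ bundles. In each group the values $\alpha(z)$ of the modules form a balanced family, and the $p_\theta(A)$ add up to zero for every light $\theta$.

Let $\mathcal A$ be the set of all bundles in $\cP$ outside these groups. Then $|\mathcal A|\leq b^2N+2b$, and
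\begin{equation}\label{eq:even}
\sum_{A\in\mathcal A}p_\theta(A)=0\qquad\text{for every light $\theta$.}
\end{equation}
We give random signs $\sigma_z$ to the modules of each $A\in\mathcal A$, independently for different bundles. With probability $3/8$ we use $(\varepsilon_z)$, with probability $3/8$ we use $(-\varepsilon_z)$, and with probability $1/4$ we use independent uniform signs. By Fourier inversion,
\begin{equation}\label{eq:fourier}
\Pr\Big(\sum_{A\in\mathcal A}\sum_{z\in A}\sigma_z\alpha(z)=0\Big)=\frac1{|\Gamma|}\sum_\theta\ \prod_{A\in\mathcal A}\varphi_A(\theta),
\end{equation}
where
\[
\varphi_A(\theta)=\frac34\cos\big(2\pi\theta(\gamma(A))\big)+\frac14\prod_{z\in A}\cos\big(2\pi\theta(\alpha(z))\big).
\]

{\sc Case 1: $\theta$ is light.} Since $\frac34\cos(\pi/4)>\frac14$, it follows from~\eqref{eq:near} that $\varphi_A(\theta)$ has sign $(-1)^{p_\theta(A)}$. By~\eqref{eq:even}, the product over $\mathcal A$ is positive. For $\theta=0$ it equals $1$.

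{\sc Case 2: $\theta$ is heavy.} If $z_j$ satisfies~\eqref{eq:large}, then
\[
|\cos(2\pi\theta(\alpha(z_j)))|\leq\cos(\pi\delta/4)\leq\exp(-\delta^2/4).
\]
Suppose that $A$ contains $m$ such modules. As $m\delta^2\leq u\delta^2\leq1$, we get
\[
|\varphi_A(\theta)|\leq\tfrac34+\tfrac14\exp(-m\delta^2/4)\leq1-m\delta^2/32\leq\exp(-m\delta^2/32).
\]
By Step 3, the bundles of $\mathcal A$ contain at least $N/10$ such modules altogether. So the product over $\mathcal A$ has absolute value at most $\exp(-N\delta^2/320)\leq\exp(-b)$.

\smallskip
The sum over $\theta$ in~\eqref{eq:fourier} is thus at least $1-2^b\exp(-b)>0$. Hence the values $\alpha(z)$ of the modules in the bundles of $\mathcal A$ are balanced, and we regard $\mathcal A$ as one more group.

Finally, $\alpha(z)=\sum_vz_v\,c(v,P)$. So, if $X$ is the union of the supports in a group, the family $(c(v,P))_{v\in X}$ is balanced. These sets partition $P$, and each has size at most $(b^2N+2b)us=O(b^{46})$.
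\end{proof}

\subsection{Twins}\label{sub:twins}

The bound on the size of the parts lets us pass from finite groups to the integers.

\begin{corollary}\label{cor:integer}
Let $c:V\times V\to\Z^r$ and $H\geq2$. Suppose that all coordinates of the entries $c(u,v)$ and of the row sums $c(u,V)$ have absolute value at most $H$. Then there is $P\subseteq V$ with $|V\setminus P|=O\big((r\log(rH))^{46}\big)$ such that $(c(v,P))_{v\in P}$ is balanced.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $c$ modulo $2^a$, with $b=ra$. Let $S=O((ra)^{46})$ bound both $|V\setminus P|$ and the sizes of the parts. The coordinates of $c(v,P)$ have absolute value at most $(S+1)H$. So those of a signed sum over one part have absolute value at most $S(S+1)H$. This is less than $2^a$ if $a=\lceil C\log(rH)\rceil$ for a large enough absolute constant $C$. A signed sum over a part which vanishes modulo $2^a$ then vanishes in $\Z^r$.
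\end{proof}

\begin{theorem}\label{thm:twins}
For all $r\geq1$ and $n\geq4$,
\[
g(n,r,2)\geq\frac n2-O\big(r^{47}\log n\,(\log(r\log n))^{46}\big).
\]
In particular, Conjectures~\ref{conj:colours} and~\ref{conj:error} are true.
\end{theorem}

\begin{proof}
Let $V$ be the vertex set, let $w$ be as in Section~\ref{intro}, and put $a=\lceil2r\log n\rceil$. The coordinates of a signed sum of the vectors $w(v,V)$ have absolute value less than $n^2$. Such a sum is therefore zero as soon as it is zero modulo $n^2$. By Lemma~\ref{lem:pigeon}, all but at most $a$ vertices are covered by a family $\mathcal Z$ of disjoint signed sets $z$ of size at most $a+1$ with $w(z,V)=0$. Adding the coordinates of this equation gives $(n-1)\sum_vz_v=0$. So each $z\in\mathcal Z$ has equally many positive and negative entries.

Consider the map $(z,y)\mapsto w(z,\ov y)$ on $\mathcal Z\times\mathcal Z$. The sum of row $z$ equals $-w(z,V\setminus\ov{\mathcal Z})$. Hence Corollary~\ref{cor:integer} applies with $H=(a+1)^2$. After deleting $O\big((r\log(r\log n))^{46}\big)$ members of $\mathcal Z$, we obtain signs $\sigma_z$ for the others such that $x=\sum\sigma_zz$ satisfies $w(x,\ov x)=0$.

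Let $B$ and $W$ be the sets where $x$ is positive and negative, respectively. Then $|B|=|W|$, and $e(B)=e(W)$ by~\eqref{eq:count}. Each deleted member has $O(r\log n)$ vertices, which gives the stated bound.
\end{proof}

\section{More than two sets}\label{sec:many}

In this section $r$ and $l$ are fixed and $n$ tends to infinity. For three or more sets the cuts no longer cancel as they do in~\eqref{eq:count}. We therefore use Theorem~\ref{thm:main} to build sets which can be exchanged without any effect on the edges between them and the other sets.

\begin{definition}
An \emph{$(m,M)$--array} in an $r$--edge coloured $K_n$ is a family of disjoint, possibly empty, vertex sets $X_{i,t}$, with $1\leq i\leq m$ and $1\leq t\leq M$, such that
\begin{enumerate}
\item[(i)] each \emph{row} $\bigcup_tX_{i,t}$ has at most $n/m$ vertices, and
\item[(ii)] for $i\neq i'$, the vector $w(X_{i,t},X_{i',t'})$ does not depend on $t$ and $t'$.
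\end{enumerate}
\end{definition}

The singletons form an $(n,1)$--array. The next lemma doubles the number of columns. Its first step is the classical device of choosing orthogonal vectors successively, cf.~\cite{Bir}.

\begin{lemma}\label{lem:double}
Fix $\varepsilon>0$, and let $m\geq n^{\varepsilon}$ and $k=\lfloor m^{1/200}\rfloor$. If some $(m,M)$--array covers $n'$ vertices, then some $(k,2M)$--array covers $n'-o(n)$ vertices.
\end{lemma}

\begin{proof}
Let $\omega(i,i')$ be the vector in (ii), and put $\omega(i,i)=0$. The map $\omega$ is symmetric. For signed sets $y,z$ of rows, the coordinates of $\omega(y,z)$ have absolute value less than $n^2$. So we may test whether $\omega(y,z)=0$ in the group $\Gamma=(\Z/n^2\Z)^r$, of order at most $2^a$, where $a=\lceil2r\log n\rceil$.

Discard fewer than $k$ rows and split the others into $k$ classes of $\lfloor m/k\rfloor$ rows. Put $L=(a+1)\sqrt m+1$. We construct disjoint signed sets $z_1,z_2,\ldots$ of rows, each inside one class and of size between $\sqrt m$ and $L$, such that $\omega(z_i,z_j)=0$ for $i\neq j$.

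At any time there are at most $\sqrt m$ of them. By Lemma~\ref{lem:pigeon}, any $\lfloor a\sqrt m\rfloor+1$ unused rows contain the support of a signed set $z$ with $\omega(z,z_i)=0$ for all the previous $z_i$. If a class has at least $L$ unused rows, take disjoint signed sets of this kind in it until their total size first reaches $\sqrt m$. Their sum is the next $z_j$. At the end, fewer than $kL$ rows of the classes are unused.

Now apply Theorem~\ref{thm:main} to the set of all $z_j$ and the group $\Gamma^{k^2}$. If $z_i$ lies in class $p$ and $z_j$ in class $q$, the entry for $(z_i,z_j)$ has $\omega(z_i,\ov{z_j})$ in coordinate $(p,q)$ and zeros elsewhere. We delete $O((k^2a)^{46})$ of the $z_j$ and obtain signs for the others. Let $y_p$ be the resulting signed sum in class $p$. For $p\neq q$ we have
\[
\omega(y_p,\ov{y_q})=\omega(\ov{y_p},y_q)=\omega(y_p,y_q)=0 .
\]
The positive and negative parts of $y_p$ are the sets $I_p^{\pm}=(\ov{y_p}\pm y_p)/2$. Hence all four vectors $\omega(I_p^{\pm},I_q^{\pm})$ are equal to $\omega(\ov{y_p},\ov{y_q})/4$.

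Let the new row $p$ consist of the $2M$ sets $\bigcup_{i\in I_p^{\pm}}X_{i,t}$. It has at most $(m/k)(n/m)=n/k$ vertices, so we have a $(k,2M)$--array. The number of old rows lost is $O((k^2a)^{46}L)\leq m^{0.96+o(1)}$, and these rows contain $o(n)$ vertices.
\end{proof}

We also need the sunflower lemma of Erd\H os and Rado~\cite{ER}: \emph{among more than $p!(l-1)^p$ distinct sets of size $p$, there are $l$ whose pairwise intersections all coincide.}

\begin{theorem}\label{thm:many}
For all fixed $r\geq1$ and $l\geq2$, we have $g(n,r,l)=n/l-o(n)$.
\end{theorem}

\begin{proof}
Clearly $g(n,r,l)\leq n/l$. Fix a power of two $M\geq l$. Starting from the singletons and applying Lemma~\ref{lem:double} $\log M$ times, we obtain a $(k,M)$--array covering $n-o(n)$ vertices, where $k$ is at least a fixed positive power of $n$.

In each row, discard the $M-l\lfloor M/l\rfloor$ smallest sets. This loses at most $ln/M$ vertices. Merge the other sets of row $i$, taking $\lfloor M/l\rfloor$ at a time, into sets $Y_{i,t}$ with $t\in\Z/l\Z$. These form a $(k,l)$--array.

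Assign to row $i$ the vector $\lambda(i)=\big(|Y_{i,t}|,e(Y_{i,t})\big)_{t}$. The sums of $\lambda$ over sets of rows take at most $2^p$ values, for some positive integer $p=O(\log n)$. Any $2lp^2$ rows have at least $(2lp)^p>2^pp!(l-1)^p$ subsets of size $p$. By the sunflower lemma, there are $l$ such subsets with the same sum whose pairwise intersections coincide. Removing the common part leaves $l$ disjoint non--empty sets of rows with equal sums. Repeating this among the unused rows and taking unions, we obtain disjoint sets $I_q$, $q\in\Z/l\Z$, which cover all but $2lp^2$ rows and have the same sum $(\Lambda_t)_t$. The uncovered rows contain $o(n)$ vertices.

For $t\in\Z/l\Z$, put
\[
V_t=\bigcup_{q}\ \bigcup_{i\in I_q}Y_{i,t+q}.
\]
By the definition of an array, the edges between different rows contribute equally to every $e(V_t)$. The vertices of $V_t$, together with its edges inside rows, are counted by $\sum_q\Lambda_{t+q}$, which does not depend on $t$. So the $V_t$ are pairwise twins, of size at least $n/l-n/M-o(n)$. Since $M$ can be arbitrarily large, the theorem follows.
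\end{proof}

\section{A related problem on homometric sets}\label{sec:hom}

Two disjoint vertex sets of equal size in a connected graph $G$ are \emph{homometric} if they determine the same multiset of pairwise distances in $G$. Let $h(G)$ be the largest size of such sets, and let $h(n)$ be the minimum of $h(G)$ over connected graphs of order $n$.

\begin{problem}[Albertson, Pach and Young~\cite{APY}]\label{prob:hom}
Determine the order of magnitude of $h(n)$.
\end{problem}

It is shown in~\cite{APY} that $\Omega(\log n/\log\log n)\leq h(n)\leq n/4+O(1)$. Alon~\cite{Alon} raised the lower bound to $\Omega((\log n/\log\log n)^2)$, and we know of no later improvement. Polynomial bounds were available in special classes. Fulek and Mitrovi\'c~\cite{FM} proved that $h(G)\geq\sqrt{n/2}-1/2$ for trees. Axenovich and \"Ozkahya~\cite{AO} proved that $h(G)=\Omega(n^{1/(2d-2)})$ for graphs of fixed diameter $d\geq2$, and the theorem of~\cite{BKNS} gives $n/2-o(n)$ for $d=2$.

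\begin{theorem}\label{thm:hom}
Every connected graph $G$ of order $n\geq4$ and diameter $d$ satisfies
\[
h(G)\geq \frac n2-O\big((d\log n)^{47}\big).
\]
Consequently, $h(n)=\Omega(n^{1/47}/\log n)$.
\end{theorem}

\begin{proof}
Colour each pair of vertices by its distance in $G$. This uses $d<n$ colours, and twins are homometric. So the first statement follows from Theorem~\ref{thm:twins}.

If $\eta>0$ is a small enough absolute constant and $d\leq\eta n^{1/47}/\log n$, this gives $h(G)\geq n/3$. For larger $d$, take a shortest path of length $d$. Two disjoint subpaths with $\lfloor(d+1)/2\rfloor$ vertices each are homometric, so $h(G)\geq d/2$.
\end{proof}

Theorem~\ref{thm:hom} determines $h(G)$ asymptotically whenever $d\leq n^{1/48}$, but it does not settle Problem~\ref{prob:hom}. Lowering the exponent in Theorem~\ref{thm:main} would improve it. That exponent is at least $1$: if $c$ is diagonal and its diagonal entries form a basis of $\F_2^b$, then all $b$ elements must be deleted. A positive answer to the following question would give $h(n)=n^{1-o(1)}$.

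\begin{problem}
In the setting of Theorem~\ref{thm:main}, is there always a set $P$ with $|V\setminus P|\leq b^{1+o(1)}$ for which $(c(v,P))_{v\in P}$ is balanced?
\end{problem}

The exact order of $n/2-f(n)$ also remains unknown. By~\cite{CY} and Theorem~\ref{thm:twins}, it lies between $\Omega(\log\log n)$ and $(\log n)^{1+o(1)}$.

\begin{problem}
Is $n/2-f(n)$ bounded by a power of $\log\log n$?
\end{problem}

\end{document}
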